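\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}(2,\Cbb)}
\newcommand{\PSL}{\mathrm{PSL}(2,\Cbb)}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}

\title{On the Hikami--Inoue conjecture and the Artin action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hikami and Inoue attach to a braid presentation of a knot a system of equations whose non-degenerate solutions induce boundary-parabolic $\PSL$-representations of the knot group. Cho, Yoon and Zickert proved that a non-trivial boundary-parabolic representation occurs in this way exactly when its obstruction class is $(-1)^n$, where $n$ is the length of the braid. Hence the geometric representation of a hyperbolic knot occurs exactly when $n$ is odd. We give a short proof that needs neither Ptolemy varieties nor obstruction cocycles. A change of variables turns the Hikami--Inoue operator into the Artin action on matrices equipped with an eigenvector of eigenvalue $-1$, and the sign $(-1)^n$ appears when such an eigenvector is carried once around the knot.
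\end{abstract}

\section{Introduction}

Suppose that a knot $K$ is the closure of a braid $D=\sigma_{k_1}^{\epsilon_1}\cdots\sigma_{k_n}^{\epsilon_n}$ on $m$ strands, where $n\geq1$ and $\epsilon_i=\pm1$. Composing cluster mutations, Hikami and Inoue \cite[\S2.2]{HI} obtained two rational operators in the variables $x_1,\dots,x_7$. They can be written as
\begin{align}
R^+(x_1,\dots,x_7)&=\Big(x_1,\ x_5,\ \frac{x_1x_6+x_5y_1}{x_4},\ \frac{x_1x_7+y_1y_2}{x_4},\ \frac{x_2x_7+x_3y_2}{x_4},\ x_3,\ x_7\Big),\label{eqn:rp}\\
R^-(x_1,\dots,x_7)&=\Big(x_1,\ \frac{x_1x_5+x_6y'_2}{x_4},\ x_6,\ \frac{x_1x_7+y'_1y'_2}{x_4},\ x_2,\ \frac{x_3x_7+x_2y'_1}{x_4},\ x_7\Big),\label{eqn:rm}
\end{align}
with the abbreviations
\begin{equation}\label{eqn:y}
y_1=\frac{x_3(x_1+x_4)}{x_2},\quad y_2=\frac{x_5(x_4+x_7)}{x_6},\quad
y'_1=\frac{x_6(x_4+x_7)}{x_5},\quad y'_2=\frac{x_2(x_1+x_4)}{x_3}.
\end{equation}
Let $R_k^\pm$ act on $\Cbb^{3m+1}$ by applying $R^\pm$ to the entries $x_{3k-2},\dots,x_{3k+4}$ and keeping the others. Starting from $\bx^1\in\Cbb^{3m+1}$, the braid produces \emph{cluster variables} $\bx^{i+1}=R_{k_i}^{\epsilon_i}(\bx^i)$ for $1\leq i\leq n$.

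\begin{defn}\label{defn:sol}
We call $\bx^1$ a \emph{non-degenerate solution} if $\bx^{n+1}=\bx^1$ and, for every $i$, the entries of $\bx^i$ and the sums $x^i_{3j-2}+x^i_{3j+1}$ $(1\leq j\leq m)$ are all non-zero.
\end{defn}

Such a solution gives shapes to the tetrahedra in an ideal triangulation of $S^3\setminus K$ minus two points. Their holonomy is a representation $\rho_{\bx^1}$ of $\pi:=\pi_1(S^3\setminus K)$ into $\PSL$, defined up to conjugation. We recall the definition in Section~\ref{sec:hol}.

\begin{conj}[Hikami--Inoue]\label{conj:hi}
If $K$ is hyperbolic, then $\rho_{\bx^1}$ is discrete and faithful for some non-degenerate solution $\bx^1$.
\end{conj}

\begin{rmk}
This is the form given to \cite[Conjecture 3.2]{HI} by Cho, Yoon and Zickert \cite{CYZ}. We follow them in using five tetrahedra per crossing, and Definition~\ref{defn:sol} is their notion of non-degeneracy.
\end{rmk}

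Our aim is a simpler proof of their answer, and of the two more general theorems behind it.

\begin{thm}[\cite{CYZ}]\label{thm:ans}
For a braid presentation $D$ of a hyperbolic knot, Conjecture~\ref{conj:hi} is true when $n$ is odd and false when $n$ is even.
\end{thm}

\subsection{Main results}

A representation of $\pi$ into $\SL$ or $\PSL$ is \emph{boundary-parabolic} if, after conjugation, it sends the peripheral subgroup to upper triangular matrices with diagonal entries $1$. The \emph{obstruction class} of a boundary-parabolic $\rho:\pi\to\PSL$ lies in $H^2(M,\partial M;\{\pm1\})\cong\{\pm1\}$, where $M$ is the knot exterior. It is $1$ if $\rho$ has a boundary-parabolic lift to $\SL$, and $-1$ otherwise.

\begin{thm}[\cite{CYZ}]\label{thm:nec}
Let $K$ be any knot. For every non-degenerate solution $\bx^1$, the representation $\rho_{\bx^1}$ is boundary-parabolic with obstruction class $(-1)^n$.
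\end{thm}

\begin{thm}[\cite{CYZ}]\label{thm:suf}
Let $K$ be any knot. Every non-trivial boundary-parabolic representation $\rho:\pi\to\PSL$ with obstruction class $(-1)^n$ is conjugate to $\rho_{\bx^1}$ for some non-degenerate solution $\bx^1$.
\end{thm}

Theorem~\ref{thm:ans} follows from these just as in \cite{CYZ}. A discrete faithful representation of a hyperbolic knot group is non-trivial and boundary-parabolic. By a theorem of Calegari \cite{Cal} (see also \cite[\S3.2]{MP}), each of its lifts to $\SL$ has trace $-2$ on the canonical longitude. Its obstruction class is therefore $-1$.

The proof of Theorems~\ref{thm:nec} and~\ref{thm:suf} in \cite{CYZ} rests on the theory of Ptolemy varieties with obstruction cocycle \cite{GTZ}. It constructs a sign cocycle on the truncated triangulation, identifies $R^\pm$ with the resulting ten signed Ptolemy relations, and computes the class of the cocycle. Existence is then obtained from an isomorphism between the Ptolemy varieties of cohomologous cocycles. We replace these steps by two lemmas about vectors in $\Cbb^2$. Lemma~\ref{lem:coord} says that a cluster variable encodes $m$ matrices, an eigenvector of eigenvalue $-1$ for each, and two free vectors. Lemma~\ref{lem:equiv} says that $R_k^\pm$ is then the Artin action. Both theorems thus come down to asking whether an eigenvector returns to itself along the knot.

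Several ingredients have earlier sources. Determinants as coordinates on decorated local systems go back to Penner \cite{Pen} and Fock and Goncharov \cite{FG}, and colorings of diagrams by vectors to Inoue and Kabaya \cite{IK} (see also \cite{Cho}). The formula \eqref{eqn:X} below is taken from \cite[\S4.2]{CYZ}. There it is a recipe for computing solutions once the theorems are proved, and it comes with the remark that the eigenvectors need the condition on the longitude. The point of the present paper is that inverting this formula and checking its equivariance already proves both theorems. The generic choice in Section~\ref{sec:exist} is also from \cite{CYZ}, where the idea is credited to Seonhwa Kim.

Among later works, \cite{KKY} and \cite{CKKY} compute the obstruction class from a diagram, the latter by a sign count closely related to Proposition~\ref{prop:color}. McPhail-Snyder \cite{MS} passes directly from the Wirtinger presentation to octahedral coordinates, verifying the crossing equations as identities of rational functions. His coordinates are ratios that do not depend on the scale of the eigenvectors, so the parity condition does not arise for them.

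\subsection{Organization of the paper}

Section~\ref{sec:color} defines colorings of a braid and determines the representations that they carry. Section~\ref{sec:cluster} translates cluster variables into colorings and proves Theorem~\ref{thm:nec}. Section~\ref{sec:exist} proves Theorem~\ref{thm:suf} and ends with an example.

\section{Colorings and obstruction classes}\label{sec:color}

Draw $D$ from top to bottom, so that in $\sigma_k$ the strand coming from the upper left is the over-strand. \emph{Level $i$} is a horizontal line just before the $i$-th crossing, and level $n+1$ is the bottom of the braid. Take a base point $p$ above the plane of the diagram, and compose paths from left to right. Let $\gamma^i_j\in\pi$ be the Wirtinger generator that passes from left to right under the $j$-th strand at level $i$. We write $\mu=\gamma^1_1$, and $\lambda$ for the corresponding canonical longitude, oriented upwards along the braid.

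\subsection{Obstruction classes}

The following fact is standard (see \cite[Proposition 2.2]{CYZ} and \cite[\S2.1]{CKKY}). We include the proof.

\begin{lem}\label{lem:lift}
A boundary-parabolic representation $\rho:\pi\to\PSL$ has a unique lift $\wt\rho:\pi\to\SL$ with $\tr\wt\rho(\mu)=-2$, and its obstruction class is $\frac12\tr\wt\rho(\lambda)$.
\end{lem}

\begin{proof}
Lift the image of each Wirtinger generator to the matrix of trace $-2$. The two sides of a relation $\gamma''=\gamma\gamma'\gamma^{-1}$ then agree up to sign and both have trace $-2$, so they agree. As $\mu$ generates the homology and $\lambda$ is null-homologous, there is just one other lift, and it takes the values $-\wt\rho(\mu)$ and $\wt\rho(\lambda)$ on $\mu$ and $\lambda$. Hence a boundary-parabolic lift exists if and only if $\tr\wt\rho(\lambda)=2$.
\end{proof}

\subsection{Colorings of a braid}

A \emph{state} $s$ consists of matrices $g_1,\dots,g_m\in\SL$, non-zero vectors $H_1,\dots,H_m\in\Cbb^2$, and vectors $V_0,\dots,V_m,W\in\Cbb^2$ such that
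\begin{equation}\label{eqn:state}
g_jH_j=-H_j,\qquad g_jV_j=V_{j-1}\qquad(1\leq j\leq m).
\end{equation}
We think of $(g_j,H_j)$ as lying on the $j$-th strand, with $V_{j-1}$ on its left and $V_j$ on its right. A state is specified by the pairs $(g_j,H_j)$ and two arbitrary vectors $V_0$ and $W$.

The \emph{Artin action} of $\sigma_k^{\pm1}$ keeps $V_0$, $W$ and all pairs except those in positions $k$ and $k+1$, which change by
\begin{equation}\label{eqn:artin}
\begin{aligned}
\sigma_k&:\ (g,H),\ (g',H')\ \longmapsto\ (gg'g^{-1},\,gH'),\ (g,H),\\
\sigma_k^{-1}&:\ (g',H'),\ (g,H)\ \longmapsto\ (g,H),\ (g^{-1}g'g,\,g^{-1}H').
\end{aligned}
\end{equation}
In both lines $(g,H)$ lies on the over-strand. The product $g_kg_{k+1}$ is preserved, so among the $V_j$ only $V_k$ changes. It becomes $g_kV_{k+1}$ under $\sigma_k$, and $g_{k+1}^{-1}V_{k-1}$ under $\sigma_k^{-1}$.

\begin{defn}
A \emph{coloring} of $D$ is a sequence of states $s^1,\dots,s^{n+1}$ with $s^{i+1}=\sigma_{k_i}^{\epsilon_i}s^i$ and $s^{n+1}=s^1$. We write $g^i_j$, $H^i_j$, $V^i_j$ for the members of $s^i$.
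\end{defn}

The conditions on the matrices are exactly the Wirtinger relations. A coloring therefore defines $\wt\rho:\pi\to\SL$ by $\wt\rho(\gamma^i_j)=g^i_j$. We say that the coloring \emph{carries} the projection $\rho:\pi\to\PSL$ of $\wt\rho$.

\begin{prop}\label{prop:color}
A representation $\rho:\pi\to\PSL$ is carried by a coloring of $D$ if and only if it is boundary-parabolic with obstruction class $(-1)^n$.
\end{prop}

\begin{proof}
Travel once around $K$, going down the braid from the first strand at level $1$. We pass under each of the $n$ crossings once. Let $u_t$ be the Wirtinger generator of the over-strand at the $t$-th under-pass, raised to the exponent $\epsilon_i$ of that crossing. Then $u_n\cdots u_1$ is the usual word for the blackboard-framed longitude, oriented upwards. It equals $\lambda\mu^w$, where $w=\sum\epsilon_i\equiv n\pmod 2$.

Given $\wt\rho:\pi\to\SL$, the rule \eqref{eqn:artin} multiplies the vector on our strand by $\wt\rho(u_t)$ at the $t$-th under-pass, and leaves it unchanged elsewhere. So an initial vector $H$ with $\wt\rho(\mu)H=-H$ comes back as
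\begin{equation}\label{eqn:return}
\wt\rho(\lambda\mu^w)H=(-1)^n\,\wt\rho(\lambda)H.
\end{equation}

In a coloring, $H=H^1_1$ comes back to itself. It is thus a common eigenvector of $\wt\rho(\mu)$ and $\wt\rho(\lambda)$, with eigenvalues $-1$ and $(-1)^n$. Hence $\rho$ is boundary-parabolic, and its obstruction class is $(-1)^n$ by Lemma~\ref{lem:lift}.

Conversely, if $\rho$ is boundary-parabolic with class $(-1)^n$, then the lift in Lemma~\ref{lem:lift} has such a common eigenvector $H$. Put $g^i_j=\wt\rho(\gamma^i_j)$ and carry $H$ around $K$ by \eqref{eqn:artin}. This gives each $g^i_j$ an eigenvector $H^i_j$ of eigenvalue $-1$, and the assignment closes up by \eqref{eqn:return}. Any $V_0$ and $W$ complete it to a coloring.
\end{proof}

\section{Cluster variables as determinants}\label{sec:cluster}

\subsection{The cluster variable of a state}

Write $[U,U']=\det(U,U')$ for $U,U'\in\Cbb^2$. For a state $s$ we define $X(s)=(x_1,\dots,x_{3m+1})$ by
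\begin{equation}\label{eqn:X}
x_{3j-1}=[V_j,H_j],\qquad x_{3j}=[H_j,W],\qquad x_{3j+1}=[V_j,W],
\end{equation}
where $j=0$ is allowed in the last formula. Since $g_j$ preserves determinants and negates $H_j$, every $U\in\Cbb^2$ satisfies
\begin{equation}\label{eqn:par}
[g_j^{\pm1}U,H_j]=-[U,H_j],\qquad\text{that is,}\qquad U+g_j^{\pm1}U\in\Cbb H_j.
\end{equation}

\begin{lem}\label{lem:coord}
Let $\bx\in\Cbb^{3m+1}$ have no zero entry. Any two vectors $V_0,W$ with $[V_0,W]=x_1$ extend to exactly one state $s$ with $X(s)=\bx$.
\end{lem}

\begin{proof}
Suppose that $V_{j-1}$ has been found, with $[V_{j-1},W]=x_{3j-2}$. By \eqref{eqn:state}, \eqref{eqn:X} and \eqref{eqn:par}, we must have
\begin{align*}
[V_{j-1},H_j]&=-x_{3j-1}, & [H_j,W]&=x_{3j},\\
{}[V_j,H_j]&=x_{3j-1}, & [V_j,W]&=x_{3j+1},\\
g_jV_j&=V_{j-1}, & g_jH_j&=-H_j.
\end{align*}
These three rows are linear systems for $H_j$, $V_j$ and $g_j$ in turn. They have unique solutions because $x_{3j-2}$, $x_{3j}$ and $x_{3j-1}$, respectively, are non-zero. Finally $\det g_j=1$, since $[V_{j-1},-H_j]=[V_j,H_j]\neq0$.
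\end{proof}

\subsection{The Hikami--Inoue operator}

\begin{lem}\label{lem:equiv}
If $X(s)$ has no zero entry, then $X(\sigma_k^{\pm1}s)=R_k^\pm(X(s))$.
\end{lem}

\begin{proof}
Only two strands are involved, so we may take $k=1$ and $m=2$. By \eqref{eqn:artin} and the invariance of determinants,
\begin{align*}
X(\sigma_1s)&=\big(x_1,\ x_5,\ [H_2,g_1^{-1}W],\ [V_2,g_1^{-1}W],\ [V_2,H_1],\ x_3,\ x_7\big),\\
X(\sigma_1^{-1}s)&=\big(x_1,\ [H_2,V_0],\ x_6,\ [V_0,g_2W],\ x_2,\ [H_1,g_2W],\ x_7\big).
\end{align*}
We record each vector $U$ by its two linear coordinates $[U,W]$ and $[V_1,U]$:
\begin{equation}\label{eqn:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccccc}
U & V_1 & W & H_1 & H_2 & g_1^{-1}W & V_2 & g_2W & V_0\\ \hline
{}[U,W] & x_4 & 0 & x_3 & x_6 & y_1 & x_7 & -y'_1 & x_1\\
{}[V_1,U] & 0 & x_4 & x_2 & -x_5 & x_1 & -y_2 & x_7 & y'_2
\end{array}
\end{equation}
The entries $\pm x_j$ are read off from \eqref{eqn:state} and \eqref{eqn:X}. The four entries involving \eqref{eqn:y} are then forced by \eqref{eqn:par}, which says that $W+g_1^{-1}W$ and $V_1+V_0$ are multiples of $H_1$, and that $W+g_2W$ and $V_1+V_2$ are multiples of $H_2$.

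The first two columns show that this change of coordinates multiplies determinants by $x_4$. So $[U,U']$ is the minor formed by the columns of $U$ and $U'$, divided by $x_4$. Substituting these minors above gives \eqref{eqn:rp} and \eqref{eqn:rm}.
\end{proof}

\subsection{The induced representation}\label{sec:hol}

We now recall the definition of $\rho_{\bx^1}$. Let $q$ be a point below the plane of the diagram. The space $S^3\setminus(K\cup\{p,q\})$ is a union of ideal octahedra, one at each crossing \cite{Thu,Wee}, and cutting each into five tetrahedra gives the triangulation $\Tcal$ of \cite[\S3]{CYZ}. We need only the list of its edges, with the labels that a non-degenerate solution puts on them.
\begin{itemize}
\item[(i)] At level $i$, an edge from $p$ to $q$ passes through each of the $m+1$ regions. From left to right the labels are $x^i_1,x^i_4,\dots,x^i_{3m+1}$.
\item[(ii)] From the $j$-th strand at level $i$, one edge rises to $p$ and one descends to $q$. Their labels are $x^i_{3j}$ and $x^i_{3j-1}$.
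\item[(iii)] Each crossing has an edge from $p$ to $p$ around its over-strand, and one from $q$ to $q$ around its under-strand. Each is homotopic to the union of the two edges (i) beside that strand just before the crossing. The labels are $y_1,y_2$ for $\sigma_k$ and $y'_1,y'_2$ for $\sigma_k^{-1}$, computed from $x^i_{3k-2},\dots,x^i_{3k+4}$.
\end{itemize}
All labels are non-zero by Definition~\ref{defn:sol}. A tetrahedron with vertices $0,1,2,3$ and edge labels $c_{ab}$ is given a shape $z$ satisfying
\begin{equation}\label{eqn:shape}
z=\pm\frac{c_{03}c_{12}}{c_{02}c_{13}},\qquad 1-z=\pm\frac{c_{01}c_{23}}{c_{02}c_{13}}
\end{equation}
(see \cite[\S3.1]{HI}, following \cite{Zic}). We never need to know these signs. Indeed $2z=1+z^2-(1-z)^2$, so \eqref{eqn:shape} determines $z$ without them.

Let $I$ be the set of ideal vertices of the universal cover of $\Tcal$. A \emph{developing map} is a map $I\to\Cbb P^1$ under which the vertices of every tetrahedron have its shape as their cross-ratio. It is determined by its values on one triangle, hence unique up to $\PSL$. The representation $\rho_{\bx^1}$ is the one for which it is equivariant. (In \cite[\S3.4]{CYZ} the same representation is described by a cocycle; for the agreement of the two descriptions see \cite[Theorem 1.12]{GTZ}.)

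\begin{prop}\label{prop:hol}
Suppose that a coloring carries $\rho$, and that $\bx^i=X(s^i)$ are the cluster variables of a non-degenerate solution. Then $\rho_{\bx^1}$ is conjugate to $\rho$.
\end{prop}

\begin{proof}
The elements of $I$ are the homotopy classes of paths in the knot complement from $p$ to $p$, to $q$ or to $K$, where an endpoint on $K$ may slide. The group $\pi$ acts by concatenation. Let $\wt p$ be the constant path, and let $\wt q^{\,i}_j$ and $\wt r^{\,i}_j$ be the edges labeled $x^i_{3j+1}$ and $x^i_{3j}$, viewed as paths from $p$.

The three orbits in $I$ are those of $\wt p$, $\wt q^{\,1}_0$ and $\wt r^{\,1}_1$. The first two are free. The stabilizer of $\wt r^{\,1}_1$ is $\langle\mu,\lambda\rangle$, which fixes $H^1_1$ up to sign by \eqref{eqn:return}. So there is a $\rho$-equivariant map $\Dcal:I\to(\Cbb^2\setminus\{0\})/\{\pm1\}$ sending these three points to $\pm W$, $\pm V_0$ and $\pm H^1_1$.

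The class $\wt q^{\,i}_0$ does not depend on $i$, and $\gamma^i_j\,\wt q^{\,i}_j=\wt q^{\,i}_{j-1}$. As we travel around $K$, the class $\wt r^{\,i}_j$ is multiplied by $u_t$ at the $t$-th under-pass and is otherwise unchanged. These are the rules \eqref{eqn:state} and \eqref{eqn:artin} obeyed by the vectors, so for all $i,j$ we have
\[
\Dcal(\wt q^{\,i}_j)=\pm V^i_j,\qquad \Dcal(\wt r^{\,i}_j)=\pm H^i_j.
\]

The edges (i) and (ii) have lifts with endpoints $(\wt q^{\,i}_j,\wt p)$, $(\wt r^{\,i}_j,\wt p)$ and $(\wt q^{\,i}_j,\wt r^{\,i}_j)$. An edge (iii) around the $j$-th strand has a lift with endpoints $(\wt p,\gamma^i_j\,\wt p)$ or $(\wt q^{\,i}_{j-1},\wt q^{\,i}_j)$. In every case the determinant of the two values of $\Dcal$ is the label of the edge, up to sign. This is \eqref{eqn:X} for (i) and (ii), and the last four columns of \eqref{eqn:table} for (iii). By equivariance it holds for all lifts.

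Now let $\pm U_0,\dots,\pm U_3$ be the values of $\Dcal$ on a tetrahedron. The cross-ratio $\zeta$ of their images in $\Cbb P^1$ satisfies
\[
\zeta=\frac{[U_0,U_3][U_1,U_2]}{[U_0,U_2][U_1,U_3]},\qquad
1-\zeta=\frac{[U_0,U_1][U_2,U_3]}{[U_0,U_2][U_1,U_3]}.
\]
Thus $\zeta$ satisfies \eqref{eqn:shape}, and so $\zeta=z$. Hence $\Dcal$ projects to a $\rho$-equivariant developing map.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nec}}

Let $\bx^1$ be a non-degenerate solution. By Lemma~\ref{lem:coord} there is a state $s^1$ with $X(s^1)=\bx^1$. Put $s^{i+1}=\sigma_{k_i}^{\epsilon_i}s^i$. Then $X(s^i)=\bx^i$ for all $i$ by Lemma~\ref{lem:equiv}. The states $s^{n+1}$ and $s^1$ have the same $V_0$, the same $W$ and the same cluster variable, so they are equal by Lemma~\ref{lem:coord}. We therefore have a coloring. It carries $\rho_{\bx^1}$ up to conjugation by Proposition~\ref{prop:hol}, and Proposition~\ref{prop:color} gives the theorem.\qed

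\section{The construction of a non-degenerate solution}\label{sec:exist}

\subsection{Proof of Theorem~\ref{thm:suf}}

By Proposition~\ref{prop:color}, some coloring carries $\rho$. No $g^i_j$ equals $-\mathrm{Id}$, because $\rho$ is non-trivial and each Wirtinger generator normally generates $\pi$.

Keep the pairs $(g^i_j,H^i_j)$ and let $V_0$ and $W$ vary. Every choice gives a coloring that carries $\rho$, and each $V^i_j$ is the image of $V_0$ under a fixed invertible matrix. Put $\bx^i=X(s^i)$. The quantities that must not vanish in Definition~\ref{defn:sol} are
\[
[V^i_j,H^i_j],\qquad [H^i_j,W],\qquad [V^i_j,W],\qquad x^i_{3j-2}+x^i_{3j+1}=[(g^i_j+\mathrm{Id})V^i_j,\,W].
\]
These are finitely many non-zero polynomials in $(V_0,W)\in\Cbb^4$, so we can choose a point where none vanishes. Lemma~\ref{lem:equiv} then gives $\bx^{i+1}=R^{\epsilon_i}_{k_i}(\bx^i)$, and $\bx^{n+1}=\bx^1$ since $s^{n+1}=s^1$. Thus $\bx^1$ is a non-degenerate solution, and $\rho_{\bx^1}$ is conjugate to $\rho$ by Proposition~\ref{prop:hol}.\qed

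\subsection{An explicit computation}

\begin{exam}[The trefoil knot]
Let $D=\sigma_1^3$. The pairs
\[
g_1=\begin{pmatrix}-1&-1\\0&-1\end{pmatrix},\quad H_1=\binom10,\qquad
g_2=\begin{pmatrix}-1&0\\1&-1\end{pmatrix},\quad H_2=\binom01
\]
return to themselves after three applications of \eqref{eqn:artin}. Choose $V_0=\binom{1}{-1}$ and $W=\binom12$, so that $V_1=\binom{-2}{1}$ and $V_2=\binom21$. Then \eqref{eqn:X} gives
\begin{align*}
\bx^1=\bx^4&=(3,\,-1,\,2,\,-5,\,2,\,-1,\,3),\\
\bx^2&=(3,\,2,\,-1,\,-5,\,-1,\,2,\,3),\\
\bx^3&=(3,\,-1,\,-1,\,-2,\,-1,\,-1,\,3).
\end{align*}
One can confirm $\bx^{i+1}=R^+(\bx^i)$ from \eqref{eqn:rp}, where $(y_1,y_2)$ is $(4,4)$, $(1,1)$ and $(1,1)$ in turn. So $\bx^1$ is a non-degenerate solution, and its representation has obstruction class $(-1)^3=-1$.
\end{exam}

\end{document}
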